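# A characterization of the Lyapunov functions of periodic matrix Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badanin, Brüning and Korotyaev constructed the Lyapunov function of a Schrödinger operator with a periodic $2\times2$ matrix potential and established its basic properties. Chelkak and Korotyaev extended this to $N\times N$ potentials. We prove the converse. For every $N$ and every integer $k\ge0$, we give necessary and sufficient conditions for an $N$-valued function to be the Lyapunov function of a real symmetric periodic potential of class $H^k$. We also characterize the Floquet determinants of Hermitian potentials. No genericity or finite-gap assumption is made.

## 1. Introduction

Let $V=V^*$ be a 1-periodic $N\times N$ matrix function. Let $M_V(\lambda)$ be the $2N\times2N$ monodromy matrix of $-\psi''+V\psi=\lambda\psi$, and put
$$D_V(\tau,\lambda)=\det(\tau-M_V(\lambda)).$$
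For real $V$ one has $D_V=\prod_{j=1}^N(\tau^2-2\Delta_j(\lambda)\tau+1)$. The $\Delta_j$ are the branches of the *Lyapunov function*.

### Known results

For $N=1$, Marchenko and Ostrovskii [MO] characterized the Lyapunov functions of potentials in $H^k(\mathbb R/\mathbb Z)$.

For $N=2$, the main theorem of [BBK] constructs $\Delta=\mu_1+\sqrt\rho$ on a two-sheeted surface. It gives the asymptotics of $\Delta$ and identifies the spectrum with the set where some branch lies in $[-1,1]$. That paper also shows that the periodic and antiperiodic spectra determine $\Delta$. Chelkak and Korotyaev [CK1] treated all $N$ for real $L^2$ potentials, and Korotyaev [K1] treated Hermitian potentials. They obtained asymptotics, trace formulas and an averaged quasimomentum. These results give necessary conditions on $\Delta$.

On the inverse side, Gesztesy and Sakhnovich [GS] constructed matrix potentials with prescribed finite-band spectrum of maximal multiplicity. Carlson [C] studied the map from $V$ to the full matrix $M_V$ and proved local diffeomorphism results. Matrix Dirichlet spectral data on an interval were characterized in [CK2]. To my knowledge, no characterization of $\Delta$ or $D_V$ was known for any $N\ge2$. The historical survey in [K2] lists the periodic matrix inverse problem as unsolved.

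### Results

Let $D(\tau,\lambda)=\sum_{m=0}^{2N}a_m(\lambda)\tau^m$, where the $a_m$ are entire and $a_0=a_{2N}=1$. Consider the following conditions.

**(A1)** $a_{2N-m}(\lambda)=\overline{a_m(\bar\lambda)}$ for all $m$.

**(A2)** There is $E\in\mathbb R$ such that $D(\tau,\lambda)\ne0$ whenever $|\tau|=1$ and $\lambda\in\mathbb C\setminus[E,\infty)$.

By (A1), $\tau$ is a root at $\lambda$ exactly when $1/\bar\tau$ is a root at $\bar\lambda$. Since $\mathbb C\setminus[E,\infty)$ is connected, at each of its points exactly $N$ roots $\tau_1(\lambda),\dots,\tau_N(\lambda)$ lie in the unit disc. The remaining conditions concern the limit $y\to+\infty$.

**(A3)** $e^y\tau_j(-y^2)\to1$ for $j=1,\dots,N$.

**(A4)** For some real constants $\kappa_0,\dots,\kappa_k$,
$$\sum_{j=1}^N\log|\tau_j(-y^2)|=-Ny+\sum_{l=0}^k\kappa_ly^{-2l-1}+O(y^{-2k-3}).$$

**Main Theorem.** *Let $N\ge1$ and $k\ge0$ be integers. Then $D=D_V$ for some Hermitian $V\in H^k(\mathbb R/\mathbb Z)$ if and only if (A1)–(A4) hold. The potential can be chosen real symmetric if and only if, in addition, all $a_m$ are real on $\mathbb R$.*

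Asymptotics are assumed only on the negative half-axis. Nothing is assumed about the location or multiplicity of resonances, or about the eigenvalues of $\int_0^1V$.

**Corollary A.** *Let $\Delta_1,\dots,\Delta_N$ be the roots of a monic polynomial whose coefficients are real entire functions of $\lambda$. They are the branches of the Lyapunov function of a real symmetric $V\in H^k(\mathbb R/\mathbb Z)$ if and only if:*

1. *the set of $\lambda\in\mathbb C$ at which some $\Delta_j(\lambda)\in[-1,1]$ is real and bounded below;*
2. *$2e^{-y}\Delta_j(-y^2)\to1$ for each $j$;*
3. *$\log\prod_j\bigl(2e^{-y}\Delta_j(-y^2)\bigr)=\sum_{l=0}^k\kappa_l'y^{-2l-1}+O(y^{-2k-3})$ for some constants $\kappa'_l$.*

For $N=2$ this describes exactly which pairs $(\mu_1,\rho)$ of [BBK] arise from $H^k$ potentials. Equivalently, it describes the possible pairs of periodic and antiperiodic determinants $D_\pm=(\mu_1\mp1)^2-\rho$.

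**Corollary B.** *Let $V\in H^k$ be Hermitian. Suppose $D_V=D_1D_2$, where the factors are monic of positive degree in $\tau$ and have entire coefficients. Then $D_i=D_{V_i}$ for Hermitian periodic $V_i\in H^k$. Thus $D_V$ is reducible if and only if $V$ has the same Floquet determinant as a block-diagonal potential.*

Neither asymptotic condition can be omitted. The pair $\Delta_1=\cos\frac12\sqrt\lambda$, $\Delta_2=\cos\frac32\sqrt\lambda$ violates only (A3). The Kronig–Penney discriminant $\cos\sqrt\lambda+\sin\sqrt\lambda/\sqrt\lambda$ violates only (A4). We do not treat potentials in $L^1\setminus L^2$, and we do not parametrize isospectral sets.

### Method and tools

We first realize $D$ as the characteristic polynomial of an entire $J$-contractive matrix function (§4). For polynomials, related determinantal representations appear in [GIK, Kn], and we borrow from [GKVW] the idea of factoring the Hermite matrix. We then control the invariant subspaces of this matrix at high energy (§§5–7). Exponential Herglotz representations were used for matrix potentials in [CGHL]. Finally, we construct $V$ from a Riemann–Hilbert problem (§8). That step follows the dressing method of Zakharov–Shabat and Krichever, with a vanishing lemma in the spirit of [Z]. See [MN] for a Riemann–Hilbert treatment of the scalar Hill operator.

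We use three classical theorems; see [RR] for the first two and [AD] for the third.

* **Matrix Fejér–Riesz.** A matrix Laurent polynomial that is positive definite on the unit circle $\mathbb T$ equals $Q^*Q$ there, for a unique matrix polynomial $Q$ that is invertible in the closed disc and has $Q(0)>0$.
* **Beurling–Lax.** A nonzero closed subspace of $H^2(\mathbb C_+;\mathbb C^N)$ invariant under all $e^{iaz}$, $a>0$, equals $\Theta H^2(\mathbb C_+;\mathbb C^r)$. Here $\Theta$ is inner and is unique up to a constant unitary right factor.
* **Exponential representation.** A nonzero scalar Herglotz function $g$ equals $\exp\bigl(c+\int(\frac1{s-\lambda}-\frac s{1+s^2})\xi(s)\,ds\bigr)$, where $c\in\mathbb R$ and $\pi\xi(s)=\arg g(s+i0)$.

**Notation.** We write $\lambda=z^2$ and $z=t+iy$. Put $F^\#(z)=F(\bar z)^*$ and $F^\flat(z)=\overline{F(-\bar z)}$, where the last conjugation is entrywise. Set
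$$J=\begin{pmatrix}0&-iI\\ iI&0\end{pmatrix},\qquad \sigma=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad \sigma_1=\begin{pmatrix}0&I\\I&0\end{pmatrix}.$$
The *real case* means that all $a_m$ are real on $\mathbb R$.

## 2. Necessity

This direction is essentially known [CK1, K1]. We include a proof for all $k$.

The identities $\det M_V=1$ and $M_V^\#JM_V=J$ give $a_0=1$ and (A1). Condition (A2) holds because the quasi-periodic problems are self-adjoint and uniformly bounded below. If $V$ is real, so are the $a_m$.

For real $y$ with $|y|$ large, let $\mathcal G=(2y-\partial_x)^{-1}$ act on periodic functions. In the Wiener algebra, $\mathcal G$ has norm $1/(2|y|)$ and $\mathcal GV$ has norm $O(|y|^{-1/2})$. By the contraction principle, $w=\mathcal G(w^2-V)$ has a Hermitian solution in the unit ball. The equation then gives $\|w\|_{L^2}=O(1/|y|)$.

Let $\psi'=(-y+w)\psi$ with $\psi(0)=I$. Then $\psi''=(V+y^2)\psi$ and $\psi(x+1)=\psi(x)\psi(1)$. Moreover,
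$$e^y\psi(1)=I+O(1/|y|),\qquad \det\psi(1)=e^{-Ny+F(y)},\qquad F(y)=\int_0^1\operatorname{tr}w.$$
This proves (A3). The parameters $y$ and $-y$ together give all $2N$ multipliers, so $F$ is odd. Also $2yF=\int_0^1\operatorname{tr}(w^2-V)$, which proves (A4) for $k=0$.

For $k\ge1$, $V$ belongs to the Wiener algebra. Iteration gives $w=\sum_{d\ge1}w_d$, where $w_d$ is homogeneous of degree $d$ in $V$ and has norm at most $C^d|y|^{1-2d}$. The terms with $d\ge k+2$ contribute $O(|y|^{-2k-3})$ to $F$, and $w_1$ contributes a multiple of $1/y$.

For $2\le d\le k+1$, the integral $\int_0^1\operatorname{tr}w_d$ is a finite sum of expressions
$$\pm\sum_{n_1+\dots+n_d=0}\operatorname{tr}(\hat V_{n_1}\cdots\hat V_{n_d})\prod_{l=1}^{2d-1}(2y-2\pi i\xi_l)^{-1},$$
where each $\xi_l$ is a sum of some of the $n_i$. Taylor's formula in the real variable $1/y$ expands the product with remainder $O\bigl(|y|^{-2k-3}(1+\max|n_i|)^{2k}\bigr)$ and coefficients $O\bigl((1+\max|n_i|)^{2k}\bigr)$. The two largest $|n_i|$ are comparable. Hence the sums converge, by Cauchy–Schwarz in these two indices and $\hat V\in\ell^1$ in the others.

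Thus $F$ has an expansion in powers of $1/y$ with remainder $O(|y|^{-2k-3})$, valid for both signs of $y$. Since $F$ is odd, (A4) follows.

## 3. The roots of $D$

In §§3–8 we assume (A1)–(A4). These conditions are invariant under real translations of $\lambda$, because $\sqrt{y^2+c}$ has an expansion in odd powers of $y$. Such translations correspond to adding a constant to $V$. We therefore take $E=1$.

Let $q(z)=\sum\log^+|\tau|$, summed over all roots of $D(\cdot,z^2)$.

**Lemma 1.** *For $y>0$,*
$$q(z)=Ny+h(z),\qquad h(z)=\frac y\pi\int_{\mathbb R}\frac{q(s)\,ds}{|s-z|^2}.$$
*Given (A1)–(A3), condition (A4) is equivalent to*
$$\int_{\mathbb R}(1+s^{2k+2})\,q(s)\,ds<\infty.\tag{1}$$
*When (1) holds, $h$ is bounded and $|a_m(z^2)|\le Ce^{N|y|}$ on $\mathbb C$.*

*Proof.* The function $q$ is continuous and satisfies $q(z)=q(-z)=q(\bar z)$. By Jensen's formula it is the mean of $\log|D(\tau,z^2)|$ over $\mathbb T$, so it is subharmonic. In $\mathbb C_+$ it equals $-\log|\tau_1\cdots\tau_N|$, which is positive and harmonic. The Poisson representation follows, and (A3) fixes the coefficient of $y$.

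Put $I_l(y)=\int s^{2l}q(s)\,y^2(s^2+y^2)^{-1}ds$, so that $I_0=\pi yh(iy)$. By monotone convergence, $I_l$ is bounded exactly when $m_l=\int s^{2l}q<\infty$. In that case $I_l\to m_l$ and $I_l=m_l-y^{-2}I_{l+1}$. Induction on $l$ gives the equivalence with (1).

Finally, $\int(q(t+iy)-N|y|)\,dt=m_0$ for every $y$. The sub-mean inequality on unit discs gives $q\le N|y|+C$. Since $|a_m|\le\binom{2N}me^q$, the last assertion follows. ∎

**Lemma 2.** *Put $u_j(z)=e^{-iz}\tau_j(z^2)$. Then $|u_j|\le1$ in $\mathbb C_+$, and $u_j=1+O(|z|^{-1/4})$ for $y\ge1$.*

*Proof.* For $m\ge1$, the analytic function $N^{-1}\sum_ju_j^m$ has modulus at most $e^{my}$. By (A3) it is bounded on the imaginary axis. Phragmén–Lindelöf, first in the two quadrants and then in $\mathbb C_+$, bounds it by 1. As $m$ is arbitrary, $|u_j|\le1$.

Put $f=\sum u_j$ and $S=\sum|u_j|^2$. Since $\prod|u_j|=e^{-h}$, we have $N-2h\le S\le N$. The function
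$$S-|f|^2/N=N^{-1}\sum_{i<j}|u_i-u_j|^2$$
is subharmonic, because it is continuous and the roots are locally analytic off a discrete set. Taking means over the circle with centre $z$ and radius $y/2$ gives
$$\tfrac14y^2|f'(z)|^2\le\operatorname{mean}|f|^2-|f(z)|^2\le N\bigl(\operatorname{mean}S-S(z)\bigr)\le2Nh(z).$$

For $y\ge1$ we have $|z|\le(1+|s|)|s-z|$, so (1) gives $h\le Cy/|z|^2$. Hence $|f'|\le Cy^{-1/2}|z|^{-1}$. Together with (A3), this shows that $f(t+iy)\to N$ as $y\to\infty$ for each $t$. Integrating vertically gives $|f-N|\le C|z|^{-1/2}$. The claim follows from $\sum|u_j-1|^2\le2\operatorname{Re}(N-f)$. ∎

Put $\delta=1/(10N)$. For a large integer $n_0$ with $n_0^{-\delta}<1/16$, set $R=\pi(n_0-\frac12)$ and
$$\Gamma=[-R,R]\cup\bigcup_{|n|\ge n_0}\bigl[\pi n-|n|^{-\delta},\,\pi n+|n|^{-\delta}\bigr].$$

**Lemma 3.** *If $n_0$ is large, the roots of $D(\cdot,z^2)$ split for $z\in\mathbb C\setminus\Gamma$ into two disjoint groups $\Lambda(z)$ and $\Lambda(-z)$ of $N$ roots each, depending continuously on $z$. For $y>0$, $\Lambda(z)=\{\tau_j(z^2)\}$. For real $z\notin\Gamma$, all roots are unimodular, and those in $\Lambda(z)$ are $e^{iz}+O(|z|^{-\delta})$.*

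*Proof.* By Lemma 2 and (A1), the coefficients of
$$D(\tau,z^2)-(\tau-e^{iz})^N(\tau-e^{-iz})^N$$
are $O(|z|^{-1/4})$ on the lines $y=\pm1$. By Lemma 1 they are bounded between these lines. Multiplying by $(z+2i)^{1/4}$ and applying Phragmén–Lindelöf extends the estimate to $|y|\le1$.

Consider the set where $|y|\le1$, $|t|\ge R$ and $|\sin z|\ge\frac12|z|^{-\delta}$. It contains a neighbourhood of $\mathbb R\setminus\Gamma$. Since $2N\delta<1/4$, Rouché's theorem gives exactly $N$ roots in each of the disjoint discs $|\tau-e^{\pm iz}|<\frac14|z|^{-\delta}$.

The group near $e^{iz}$ lies in the unit disc when $y=1$. By (A2) and continuity along vertical segments, the same holds at all points of the set with $y>0$. Replacing $z$ by $-z$, this group lies outside the unit disc when $y<0$. It is therefore unimodular when $y=0$. Extend $\Lambda$ to $\mathbb C_+$ by the roots inside the disc, and to $\mathbb C_-$ by those outside. ∎

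## 4. A matrix function with characteristic polynomial $D$

**Proposition 4.** *There is an entire $2N\times2N$ matrix function $M$ with $\|M(\lambda)\|\le Ce^{C|\lambda|}$ such that*
$$\det(\tau-M)=D,\qquad M^\#JM=J,\qquad (\operatorname{Im}\lambda)(J-M^*JM)\ge0.\tag{2}$$
*In the real case, $M$ can be chosen real on $\mathbb R$.*

*Proof.* **Step 1: polynomial approximation.** Write $D=\sum_mc_m(\tau)\lambda^m$. The Jensen polynomials
$$D^{[n]}(\tau,\lambda)=\sum_{m=0}^n\frac{n!}{(n-m)!\,n^m}\,c_m(\tau)\lambda^m$$
are monic of degree $2N$ in $\tau$ and converge locally uniformly to $D$.

Fix $\tau\in\mathbb T$. By Lemma 1, $D(\tau,\cdot)$ has order at most $1/2$, and by (A3) it is not a polynomial. Hence $D=c_0\prod_{l\ge1}(1-\lambda/\lambda_l)$, with infinitely many $\lambda_l\ge1$. Therefore
$$p(\mu):=\frac{\mu^nD^{[n]}(\tau,1/\mu)}{c_0(\tau)}=\prod_{l\ge1}\Bigl(1-\frac{\partial_\mu}{n\lambda_l}\Bigr)\mu^n.$$
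An operator $1-a\partial_\mu$ with $a>0$ preserves real-rootedness, lowers the multiplicity of each existing root by one, and creates only simple roots. Apply first the factors with $l>n$, and then the other $n$ factors. This shows that $p$ has simple real roots $\mu_1,\dots,\mu_n$. They are nonnegative because the coefficients alternate in sign. Their sum is $-c_1/c_0$, which is at most $\kappa:=\max_{\mathbb T}|c_1/c_0|$.

**Step 2: a Hermitian matrix.** Let $\mathsf C(\tau)$ be the matrix of multiplication by $\mu$ on $\mathbb C[\mu]/(p)$ in the basis $1,\dots,\mu^{n-1}$. Only its last column depends on $\tau$. On $\mathbb T$, the Hermite matrix $H=(\sum_l\mu_l^{i+j})_{i,j=0}^{n-1}$ is positive definite and satisfies $H\mathsf C=\mathsf C^*H$.

The function $\tau^{-N}c_0$ is real and nonzero on $\mathbb T$, and $(\tau^{-N}c_0)^{2n}H$ is a Laurent polynomial. Factor it as $Q^*Q$ by the Fejér–Riesz theorem, and put $K=Q\mathsf CQ^{-1}$. On $\mathbb T$,
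$$K=K^*\ge0,\qquad\operatorname{tr}K\le\kappa,\qquad c_0\det(I-\lambda K)=D^{[n]}.$$

**Step 3: a realization with uniform bounds.** Let $\alpha(\tau)=\prod_j(\tau-\tau_j(0))$, and let $\mathcal O$ be the ring of functions analytic near the closed disc. Modulo a matrix over $\mathcal O$, we have $K=\xi\eta/\alpha$. Here $\xi$ is a column over $\mathcal O$ and $\eta$ is the last row of $Q^{-1}$.

On the $N$-dimensional space $\mathcal O/(\alpha)$, let $T$ be multiplication by $\tau$. Define
$$Bv=[\eta v],\qquad F[g]=\frac1{2\pi i}\oint_{\mathbb T}\frac{\xi g}{\alpha}\,d\tau .$$
The Fourier coefficient of $K$ with index $-m-1$ is $FT^mB$. Hence, with $K_0$ the mean of $K$ over $\mathbb T$,
$$K(\tau)=K_0+F(\tau-T)^{-1}B+B^*(\tau^{-1}-T^*)^{-1}F^*.\tag{3}$$

The last column of $Q$ is a polynomial right inverse of $\eta$. So the ranges of the $T^mB$ span $\mathcal O/(\alpha)$, and $\sum_mT^mBB^*T^{*m}$ is positive definite in the monomial basis. Change the basis by its square root, so that this sum becomes $I$. Then $TT^*+BB^*=I$, and by Parseval's identity
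$$\|F\|_{HS}^2=\sum_m\|FT^mB\|_{HS}^2\le\kappa^2 .$$
Also $|\det T|=|\alpha(0)|>0$. Thus $\|T^{\pm1}\|$, $\|B\|_{HS}$, $\|F\|_{HS}$ and the trace norm $\|K_0\|_1$ are bounded independently of $n$.

**Step 4: the transfer matrix.** Write $T^{-*}=(T^*)^{-1}$ and set
$$L=K_0-B^*T^{-*}F^*,\quad \mathcal A=\begin{pmatrix}T&0\\0&T^{-*}\end{pmatrix},\quad\mathcal B=\begin{pmatrix}B\\-T^{-*}F^*\end{pmatrix},\quad\mathcal F=(F,\ B^*T^{-*}).$$
Then $\det(\tau-\mathcal A)=c_0$, and (3) reads $K=L+\mathcal F(\tau-\mathcal A)^{-1}\mathcal B$. Define
$$M_n(\lambda)=\mathcal A+\lambda\mathcal B(I-\lambda L)^{-1}\mathcal F.$$
The two Schur complement formulas for $\det\begin{pmatrix}\tau-\mathcal A&\mathcal B\\\lambda\mathcal F&I-\lambda L\end{pmatrix}$ give
$$\det(I-\lambda L)\det(\tau-M_n)=D^{[n]}.$$
Comparing coefficients of $\tau^{2N}$ shows that $\det(I-\lambda L)=1$. So $(I-\lambda L)^{-1}$ is the adjugate of $I-\lambda L$, whose norm is at most $e^{|\lambda|\|L\|_1}$. Thus $M_n$ is a polynomial with characteristic polynomial $D^{[n]}$, and $\|M_n\|\le Ce^{C|\lambda|}$ uniformly in $n$.

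Let $v=(v_1,v_2)$, $M_nv=(v_1',v_2')$, $g=(I-\lambda L)^{-1}\mathcal Fv$ and $f=\lambda g$. Then
$$v_1'=Tv_1+Bf,\qquad v_2=T^*v_2'+F^*f,\qquad g=K_0f+Fv_1+B^*v_2'.$$
Since $v^*Jv=2\operatorname{Im}(v_1^*v_2)$, it follows that
$$v^*(M_n^*JM_n-J)v=2\operatorname{Im}(f^*g)=-2(\operatorname{Im}\lambda)|g|^2.$$
By Montel's theorem, a subsequence of $M_n$ converges to a function with the required properties.

In the real case, $H$ and $\alpha$ have real coefficients. So does $Q$, by uniqueness. Hence $T,B,F,K_0$ are real. ∎

## 5. Normalization at high energy

For $z\notin\Gamma$, let $P(z)$ be the Riesz projection of $M(z^2)$ for the group $\Lambda(z)$. It is analytic, and $P(-z)=I-P(z)$. Put $\Phi=J(2P-I)$, so that $\Phi J\Phi=J$.

For $y>0$, the matrix $2P-I$ is the mean of $(\tau+M)(\tau-M)^{-1}$ over $\tau\in\mathbb T$. If $v=(\tau-M)w$, then
$$\operatorname{Re}\,v^*J(\tau+M)w=w^*(J-M^*JM)w.$$
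By (2), $i\Phi(\sqrt\lambda)$ is therefore a matrix Herglotz function, Hermitian for $\lambda<0$. Here $\sqrt\lambda\in\mathbb C_+$.

For real $z\notin\Gamma$, the matrix $M(z^2)$ is $J$-unitary and the two groups are disjoint subsets of $\mathbb T$. Their spectral subspaces are thus $J$-orthogonal, so $\Phi(z)$ is Hermitian. As it is also invertible,
$$\Phi(t)>0\qquad(t>0,\ t\notin\Gamma).\tag{4}$$

Define
$$\Omega=\{|z|>R_0,\ \operatorname{dist}(z,\pi\mathbb Z)>\tfrac18\},\qquad W(z)=\begin{pmatrix}I&I\\izI&-izI\end{pmatrix}.$$
The radius $R_0\in\pi(\mathbb Z+\frac12)$ exceeds $2R$ and will be increased when necessary. Note that $W^\#JW=2z\sigma$.

**Lemma 5.** *After conjugating $M$ by a constant $J$-unitary matrix, real in the real case, we have $W^{-1}PW\to\operatorname{diag}(I,0)$ as $z\to\infty$ in $\Omega$.*

*Proof.* For $v\ne0$, consider the scalar Herglotz function $iv^*\Phi(\sqrt\lambda)v$. By (4), its boundary argument is $\pi/2$ at $\lambda=t^2$ for real $t\notin\Gamma$. On $(-\infty,0)$ it is real and strictly increasing. Its sign there is consequently that of $i/z$, or that of $i(z+b/z)$ for some $b\ge0$. Comparing exponential representations, and using that $\Phi$ is odd, we obtain
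$$v^*\Phi(z)v=(a_vz+b_v/z)\,e^{\omega_v(z)},\qquad a_v,b_v\ge0.\tag{5}$$
With $\varepsilon=\delta/2$, the following bound holds in $\Omega$, uniformly in $v$:
$$|\omega_v(z)|\le\int_{\Gamma\cap\mathbb R_+}\frac{s\,ds}{|s^2-z^2|}\le\frac C{|z|}+C\sum_{n\ge n_0}\frac{n^{-\delta}}{1+\bigl||z|-\pi n\bigr|}=O(|z|^{-\varepsilon}).$$

By polarization, $\Phi/z$ tends to a matrix $A\ge0$, and $a_v=v^*Av$. Write $\Phi$ in blocks with respect to $E_1=\operatorname{Ran}A$ and $E_2=\ker A$. By (5), $z\Phi_{22}$ also has a limit.

We claim that $\Phi_{12}$ and $\Phi_{21}$ tend to zero. For large $r$, take $v=v_1+rv_2$ with $v_i\in E_i$ and $|v_i|\le1$. At a real point $t\in\Omega\cap[r,2r]$, positivity (4) gives
$$v^*\Phi v\le2v_1^*\Phi v_1+2r^2v_2^*\Phi v_2\le Cr.$$
Hence $b_v\le Cr^2$. Put $\Xi(z)=z\Phi(z)-z^2A$. For $z,z'\in\Omega$ with moduli in $[r,2r]$, formula (5) gives
$$v^*(\Xi(z)-\Xi(z'))v=O(r^{2-\varepsilon}).$$
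By polarization, the off-diagonal blocks of $\Xi(z)-\Xi(z')$ are $O(r^{1-\varepsilon})$. Summing over dyadic $r$ shows that $z\Phi_{12}$ and $z\Phi_{21}$ are $O(|z|^{1-\varepsilon})$. This proves the claim.

The identity $\Phi J\Phi=J$ gives $AJA=0$, so $E_1$ is $J$-isotropic. It also shows that $E_2$ is isotropic, because $\Phi v\to0$ and $\Phi^*v\to0$ for $v\in E_2$. Both spaces therefore have dimension $N$, and $JE_1=E_2$.

Choose a $2N\times N$ matrix $U$ with range $E_1$ and $U^*AU=I$. Then $S=(U,\,-iJU(U^*U)^{-1})$ satisfies $S^*JS=J$. In the real case $\Phi(iy)/(iy)$ is real, so $A$ is real and $S$ can be chosen real. Replacing $M$ by $S^{-1}MS$ preserves (2) and replaces $\Phi$ by $S^*\Phi S$. Now
$$\Phi=\begin{pmatrix}z(I+o(1))&o(1)\\o(1)&z^{-1}(A_2+o(1))\end{pmatrix}$$
for a constant matrix $A_2$. The identity $(J\Phi)^2=I$ forces $A_2=I$. Hence $W^{-1}J\Phi W\to\sigma$, as required. ∎

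By Lemma 5, the range of $P$ is the range of $W\binom IX$, where $X$ is analytic in $\Omega$ and tends to zero. The $J$-orthogonality on the real axis gives $X(-z)=X^\#(z)$. For any small matrix function $X$, define by power series
$$\mathcal Z[X]=\begin{pmatrix}I&X^\#\\X&I\end{pmatrix}\begin{pmatrix}(I-X^\#X)^{-1/2}&0\\0&(I-XX^\#)^{-1/2}\end{pmatrix}.$$
It satisfies $\mathcal Z^\#\sigma\mathcal Z=\sigma$.

Put $Z=\mathcal Z[X]$. Then $WZ=(Y(z),Y(-z))$ for a $2N\times N$ function $Y$, and
$$Y^\#JY=2zI,\qquad YY^\#=2zPJ,\qquad M(z^2)Y(z)=e^{iz}Y(z)u(z).\tag{6}$$
The last identity defines an analytic $N\times N$ function $u$ on $\Omega$. It satisfies $u^\#u=I$, and for $y>0$ its eigenvalues are the $u_j$ of Lemma 2. In the real case, $Y^\flat=Y$ and $u^\flat=u$.

**Lemma 6.** *In $\Omega$, we have $\|u\|\le Ce^y$ for $y\ge0$. The function $u$ is bounded in each horizontal strip and tends to $I$ along the real axis. Moreover, as $|n|\to\infty$,*
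$$\mathcal M_n(w):=(-1)^n\,W(z)^{-1}M(z^2)W(z)\big|_{z=\pi n+w}\longrightarrow e^{iw\sigma}\tag{7}$$
*uniformly for $|w|\le\frac12$.*

*Proof.* We have $Y^*JY=2tI+o(|z|)$ and $\operatorname{Im}z^2=2ty$. So (2) and (6) give $\|e^{iz}u\|\le1+o(1)$ in the region $0\le y\le3|t|$. The remaining sector of $\mathbb C_+$ has opening less than $\pi/2$, and there $\|e^{iz}u\|\le Ce^{C|z|^2}$. Phragmén–Lindelöf gives the first assertion.

For $y>0$, $|\det u|=e^{-h}$ is bounded below. Together with $u^\#u=I$, this gives boundedness in strips. On the real axis $u$ is unitary, and its eigenvalues tend to 1 by Lemma 3. So $u\to I$ there.

By Vitali's theorem, $u(\pi n+w)\to I$ locally uniformly in $\frac18<|w|<1$. Since
$$W^{-1}MW=Z\operatorname{diag}\bigl(e^{iz}u(z),\,e^{-iz}u(-z)\bigr)Z^{-1},$$
the convergence (7) holds on $|w|=\frac12$. It holds inside by the maximum principle. ∎

## 6. The singular part of $X$ near $\pi n$

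The next lemma converts the scalar condition (1) into a matrix estimate.

Fix a large $|n|$ and write $z=\pi n+w$. For a matrix Laurent series $F=\sum F_mw^m$, use the submultiplicative norm
$$\|F\|_\circ=\sum_m4^{-m}\|F_m\|_{HS}.$$
Let $F^+$ and $F^-$ be the parts with $m\ge0$ and $m<0$. Uniform convergence on $\frac18<|w|<\frac12$ implies convergence in this norm. In particular, $\|X\|_\circ\to0$ as $|n|\to\infty$.

Set $Z_n=\mathcal Z[X^+]$. This function is analytic and invertible in $|w|\le\frac14$.

**Lemma 7.** *For large $|n|$,*
$$\max_{|z-\pi n|=1/4}\|Z^{-1}Z_n-I\|^2\le C\int_{|t-\pi n|<1/4}q(t)\,dt.$$

*Proof.* Put $d=\|X^-\|_\circ$. The map $\mathcal Z$ is Lipschitz on a small ball, so the left side is $O(d^2)$. We compute the right side in terms of $d$. All $o$-terms refer to the norm $\|\cdot\|_\circ$ as $|n|\to\infty$.

By (7), the power series for the logarithm defines $\mathcal L=-i\log\mathcal M_n=w\sigma+o(1)$ on $|w|\le\frac12$. From $\mathcal M_n^\#\sigma\mathcal M_n=\sigma$ we get $\sigma\mathcal L^\#\sigma=\mathcal L$.

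Let $\theta(w)$ be the trace of $\mathcal L$ on the range of $W^{-1}PW$. It is analytic for $z\notin\Gamma$, and real for real $z\notin\Gamma$. Thus $\theta(\bar w)=\overline{\theta(w)}$. For $\operatorname{Im}w>0$ we have $\operatorname{Im}\theta=q(z)$. Collapsing the contour onto the real axis gives
$$\frac1{2\pi i}\oint_{|w|=1/4}\theta\,dw=-\frac1\pi\int_{|t-\pi n|<1/4}q(t)\,dt.\tag{8}$$

Conjugation by $Z_n$ preserves the symmetry of $\mathcal L$. Hence
$$Z_n^{-1}\mathcal LZ_n=\begin{pmatrix}w+a&-b^\#\\b&-w+a'\end{pmatrix},$$
where $a,a',b$ are $o(1)$ and contain no negative powers of $w$. Since $Z_n^{-1}=\sigma Z_n^\#\sigma$, the invariant subspace becomes the graph of
$$\widetilde X=(I-X^+X^{+\#})^{-1/2}\,X^-\,(I-X^{+\#}X)^{-1}(I-X^{+\#}X^+)^{1/2}=X^-+o(d).$$
Invariance of this graph means that
$$b+(-w+a')\widetilde X=\widetilde X(w+a-b^\#\widetilde X).$$
Therefore $b=2wX^-+o(d)$. Taking negative parts gives $(wX^-)^-=o(d)$. Consequently
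$$X^-=X_{-1}w^{-1}+o(d),\qquad b=2X_{-1}+o(d),\qquad\|X_{-1}\|_{HS}=(\tfrac14+o(1))\,d.$$
The coefficient of $w^{-1}$ in $\theta=\operatorname{tr}(w+a-b^\#\widetilde X)$ is thus
$$-2\|X_{-1}\|_{HS}^2+o(d^2)=-(\tfrac18+o(1))\,d^2.$$
Comparison with (8) completes the proof. ∎

## 7. An inner correction

The eigenvalues of $u$ are bounded, but $u$ itself may grow exponentially in $y$. We remove this growth by a similarity.

**Lemma 8.** *There is an entire $N\times N$ function $\Theta$ with $\Theta^\#\Theta=I$ and $\|\Theta^{\pm1}\|\le e^{N|y|}$ such that $\tilde u=\Theta^{-1}u\Theta$ is bounded in $\Omega$. In the real case, $\Theta^\flat=\Theta$.*

*Proof.* Let $\Pi=\{y>R_0+1\}$ and
$$\mathcal N=\{f\in H^2(\Pi;\mathbb C^N):\ u^mf\in H^2(\Pi)\text{ for }0\le m<N\}.$$
Since $e^{iz}u$ is bounded, $\mathcal N$ is closed and contains $e^{iNz}H^2(\Pi)$. It is invariant under bounded scalar analytic multipliers. By Lemma 2, the characteristic polynomial of $u$ has bounded coefficients. The Cayley–Hamilton theorem therefore gives $u\mathcal N\subset\mathcal N$.

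Apply the Beurling–Lax theorem to $\mathcal N_0=\{f\in H^2(\mathbb C_+):f|_\Pi\in\mathcal N\}$, which contains $e^{iNz}H^2(\mathbb C_+)$. We get $\mathcal N_0=\Theta H^2(\mathbb C_+)$, where both $\Theta$ and $e^{iNz}\Theta^{-1}$ are square inner functions. Then $\det\Theta$ divides $e^{iN^2z}$, so it is a constant times an exponential. By reflection, $\Theta$ extends to an entire function with $\Theta^\#\Theta=I$ and the stated bounds. Normalize $\Theta(0)=I$. In the real case $\mathcal N_0^\flat=\mathcal N_0$, so uniqueness gives $\Theta^\flat=\Theta$.

By the Paley–Wiener theorem, each $f\in\mathcal N$ can be written as $f_0+e^{iNz}f_1$. Here $f_0$ is the Fourier transform of a function in $L^2(0,N)$, and $f_1\in H^2(\Pi)$. Then $f_0\in\mathcal N_0$, and hence $\mathcal N\subset\Theta H^2(\Pi)$.

It follows that $\tilde u$ maps $H^2(\mathbb C_+)$ into $H^2(\Pi)$. In particular, $\tilde u/(z+i)\in H^2(\Pi)$. By Lemma 6, $\tilde u$ is bounded in horizontal strips of $\Omega$, and so on $\partial\Pi$. Smirnov's maximum principle shows that it is bounded in $\Pi$. Finally, $|\det\tilde u|=e^{-h}$ is bounded below for $y>0$, and $\tilde u^\#\tilde u=I$. This gives the bound for $y<0$. ∎

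## 8. Construction of the potential

Fix a large integer $n_1$. Consider the closed discs
$$\mathbb D_0=\{|z|\le\pi(n_1-\tfrac12)\},\qquad\mathbb D_n=\{|z-\pi n|\le\tfrac14\}\quad(|n|\ge n_1).$$
Let $\Sigma_n$ be their positively oriented boundaries, let $\Sigma=\bigcup\Sigma_n$, and let $\mathcal U$ be the complement of the discs. Put $Z_0=I$. We choose $n_1$ so large that $\overline{\mathcal U}\subset\Omega$ and $\|Z^{-1}Z_n-I\|<\frac12$ on every $\Sigma_n$.

For $x\in\mathbb R$ and an entire row function $s(\lambda)$ of length $2N$, put
$$\chi(z)=e^{-izx}s(z^2)Y(z)\Theta(z).$$
Call $s$ *admissible at $x$* if $\chi$ is bounded in $\mathcal U$. By (6),
$$\chi\chi^\#=2z\,sPJs^\#.\tag{9}$$

**Proposition 9.** *If $s$ is admissible at $x$, there is a constant row $c$ such that $\chi=c+O(1/z)$ at distance at least $\frac14$ from the discs. For each $x$, the map $s\mapsto c$ is a bijection from the admissible functions onto $\mathbb C^N$.*

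*Proof.* **Step 1: a Riemann–Hilbert problem.** Put
$$\mathcal E_x=\operatorname{diag}\bigl(e^{-izx}\Theta(z),\,e^{izx}\Theta(-z)\bigr),\qquad G_x=\mathcal E_x^{-1}Z^{-1}Z_n\mathcal E_x\quad\text{on }\Sigma_n.$$
Then $G_x(-z)=\sigma_1G_x(z)\sigma_1$ and $G_x=e^{izx\sigma}G_0e^{-izx\sigma}$. Let $\gamma_n=\max_{\Sigma_n}\|G_0-I\|$. By (1) and Lemmas 7 and 8,
$$\sum_n|n|^{2k+2}\gamma_n^2<\infty,\qquad\text{and hence}\qquad\sum_n\gamma_n<\infty.\tag{10}$$

The row $\boldsymbol\chi=(\chi(z),\chi(-z))$ equals $sWZ\mathcal E_x$. So $\boldsymbol\chi G_x$ extends analytically into each disc.

Conversely, suppose $\chi$ is analytic in $\mathcal U$ and $\boldsymbol\chi G_x$ has these extensions, with boundary values understood in the $H^2$ sense. Then $\boldsymbol\chi\mathcal E_x^{-1}Z^{-1}$ is entire and has the form $(f(z),f(-z))$. Writing $f(z)=s_1(z^2)+izs_2(z^2)$ recovers a unique entire row $s=(s_1,s_2)$.

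**Step 2: an operator equation.** On each circle, let $f^-$ denote the negative Fourier part of $f$, continued analytically to the exterior of that circle. Let $\mathcal K\subset L^2(\Sigma)$ consist of the rows $g=(g_n)$ with $g_n=g_n^-$ and $g(-z)=g(z)\sigma_1$. Put $\mathcal Cg=\sum_ng_n$.

Away from $\mathbb D_n$ we have $g_n=\beta_n/(z-\pi n)+O(\|g_n\|\,|z-\pi n|^{-2})$, with $|\beta_n|\le C\|g_n\|$. The discrete Hilbert transform is bounded on $\ell^2$. Hence $r_l=\sum_{n\ne l}g_n$ is analytic in the $\frac12$-neighbourhood of $\mathbb D_l$, and the suprema of the $r_l$ on these neighbourhoods have $\ell^2$ norm at most $C\|g\|$. In particular, $\mathcal C:\mathcal K\to L^2(\Sigma)$ is bounded.

For $\boldsymbol\chi=\mathbf c+\mathcal Cg$ with $\mathbf c=(c,c)$, the extension condition reads
$$\mathcal T_xg:=g+\bigl((\mathcal Cg)(G_x-I)\bigr)^-=-\bigl(\mathbf c\,(G_x-I)\bigr)^-.\tag{11}$$
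Every solution satisfies $\|g_n\|\le C\gamma_n$. At distance at least $\frac14$ from the discs, this implies
$$|\mathcal Cg(z)|\le C\sum_n\frac{\gamma_n}{|z-\pi n|}\le\frac C{|z|}\sum_n\gamma_n\Bigl(1+\frac{\pi|n|}{|z-\pi n|}\Bigr)=O(1/|z|),\tag{12}$$
by (10) and Cauchy–Schwarz. The maximum principle for the entire function $\boldsymbol\chi\mathcal E_x^{-1}Z^{-1}$, applied on the enlarged discs, then shows that $\chi$ is bounded throughout $\mathcal U$. So each solution of (11) yields an admissible $s$.

Conversely, let $s$ be admissible, and put $g_n=(\boldsymbol\chi|_{\Sigma_n})^-$. Then $g_n=-(\boldsymbol\chi(G_x-I))^-=O(\gamma_n)$. By (12) and the maximum principle, the entire function $\boldsymbol\chi-\mathcal Cg$ is bounded. It is therefore a constant $(c,c)$, and (11) holds.

It remains to prove that $\mathcal T_x$ is invertible on $\mathcal K$.

**Step 3: the index is zero.** The operator $g\mapsto\bigl((r_l(G_x-I))^-\bigr)_l$ is compact, by Montel's theorem and because $\gamma_l\to0$. Modulo this operator, $\mathcal T_x$ is the direct sum of the Toeplitz operators $g_n\mapsto(g_nG_x)^-$, restricted to the reducing subspace defined by the symmetry.

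Each summand is Fredholm, since its symbol is continuous and invertible. All but finitely many are within $\frac12$ of the identity. Thus $\mathcal T_x$ is Fredholm. The same argument applies to the symbols $I+a(G_x-I)$ for $0\le a\le1$, which are invertible by the choice of $n_1$. Hence the index is zero.

**Step 4: the kernel is trivial.** An element of the kernel gives an admissible $s$ with $c=0$. Let $\nu\ge0$ be the matrix measure of the Herglotz function $iJ\Phi(\sqrt\lambda)J=i(2P-I)J$. Take $r=\pi(l+\frac12)$ with $l$ large. Stieltjes inversion and (9) give
$$2\pi\int_{[0,r^2]}s\,d\nu\,s^*=\Bigl|\oint_{|\lambda|=r^2}s(2P-I)Js^\#\,d\lambda\Bigr|=\Bigl|\int_{|z|=r,\ y>0}\bigl(\chi\chi^\#(z)+\chi\chi^\#(-z)\bigr)\,dz\Bigr|.$$
By (12), the right side is $O(1/r)$. So $\int s\,d\nu\,s^*=0$. By (4), $\nu$ has a positive definite density on an interval. Thus $s=0$, and hence $g=0$. ∎

Apply Proposition 9 to the rows of the identity matrix. We obtain an $N\times2N$ function $s(x,\lambda)$ and an $N\times N$ function $\chi(x,z)$. Since $\sum\|g_n\|<\infty$, along the imaginary axis we have
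$$\chi(x,z)=I+\chi_1(x)/z+o(1/z).$$
By (11), $\chi_1$ is the first block of
$$-\frac1{2\pi i}\int_\Sigma(\mathbf c+\mathcal Cg)(G_x-I)\,dz,\qquad\mathbf c=(I,I).\tag{13}$$
Define
$$V=2i\chi_1',\qquad\Psi(x,z)=e^{izx}\chi(x,z).$$
We now verify that $V$ has all the required properties.

**Regularity.** Work on a compact interval of values of $x$. Let $G^{(l)}_x$ equal $G_x$ on $\Sigma_n$ for $|n|\le l$, and $I$ on the other circles. By (10), $G^{(l)}-I\to G-I$ in $C^{k+1}$, as functions of $x$ with values in $L^2(\Sigma)\cap L^\infty(\Sigma)$. So the truncated equations (11) are uniquely solvable for large $l$. Their solutions $g^{(l)}$ are smooth in $x$ and converge to $g$ in $C^{k+1}$. Consequently, the term of (13) containing $\mathcal Cg$ converges in $C^{k+1}$.

Consider the first block of the other term. Apart from constants and the smooth contribution of $\Sigma_0$, it is
$$-\frac1{2\pi i}\oint_{|w|=1/4}e^{-2iwx}\sum_{n_1\le|n|\le l}(G_0)_{21}(\pi n+w)\,e^{-2\pi inx}\,dw.$$
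By (10) and Parseval's identity, this converges in $H^{k+1}$. Thus $V\in H^k_{\rm loc}$, and $V^{(l)}:=2i(\chi_1^{(l)})'\to V$ in $H^k$.

**The differential equation.** The function $\chi^{(l)}$ is analytic at $z=\infty$. Its extension condition says that $(\Psi^{(l)}(x,z),\Psi^{(l)}(x,-z))\,G^{(l)}_0$ extends into the discs. This condition is preserved by $\partial_x$, by multiplication by $z^2$, and by left multiplication by matrices depending only on $x$. By the definition of $V^{(l)}$,
$$e^{-izx}(\partial_x^2+z^2-V^{(l)})\Psi^{(l)}=(\partial_x^2+2iz\partial_x-V^{(l)})\chi^{(l)}=O(1/z).$$
The rows of this function solve the homogeneous truncated problem, so they vanish. Letting $l\to\infty$ gives
$$-\Psi''+V\Psi=z^2\Psi\qquad(z\in\mathcal U).\tag{14}$$

**Symmetry.** By (9),
$$\chi\chi^\#(z)-\chi\chi^\#(-z)=2z\,sJs^\#.$$
This function is entire and odd. It is bounded in $\mathcal U$, hence everywhere by the maximum principle, so it vanishes. Its $1/z$ term gives $\chi_1+\chi_1^*=0$. Thus $V=V^*$.

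In the real case, uniqueness in Proposition 9 gives $\chi^\flat=\chi$. Then $\chi_1$ has purely imaginary entries, and $V$ is real.

**Periodicity.** By (6),
$$e^{-iz(x+1)}s(x,z^2)M(z^2)Y(z)\Theta(z)=\chi(x,z)\,\tilde u(z).$$
By Lemma 8, the right side is bounded in $\mathcal U$. By Lemma 6, it tends to $I$ along the real points $\pi(l+\frac12)$, where $\Theta$ is unitary. Uniqueness in Proposition 9 gives $s(x+1,\cdot)=s(x,\cdot)M$. Equivalently,
$$\Psi(x+1,z)=\Psi(x,z)\,e^{iz}\tilde u(z).\tag{15}$$
On any compact $x$-interval, $\Psi(x,iy)$ is invertible for large $y$. So (14) and (15) imply $V(x+1)=V(x)$.

**The Floquet determinant.** For large $y$, (15) shows that $M_V(-y^2)$ has an $N$-dimensional invariant subspace on which it acts as $e^{-y}\tilde u(iy)$. The eigenvalues of this matrix are $\tau_1(-y^2),\dots,\tau_N(-y^2)$, with multiplicity. By (A1), the other $N$ roots of both $D_V$ and $D$ are $1/\overline{\tau_j(-y^2)}$. Hence $D_V=D$ for large negative $\lambda$, and so identically.

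This proves the Main Theorem. ∎

## 9. Proofs of the corollaries

*Corollary A.* Put $D=\prod_j(\tau^2-2\Delta_j\tau+1)$. Its coefficients are real entire functions satisfying (A1), and condition 1 is (A2). Since $2\Delta_j=\tau_j^{-1}(1+\tau_j^2)$, condition 2 is equivalent to (A3). The factors $1+\tau_j^2$ are then exponentially close to 1, so condition 3 is equivalent to (A4). ∎

*Corollary B.* Normalize $E=1$. The coefficients of $D_1$ are bounded by $Ce^q$, so they have order at most $1/2$ in $\lambda$. Its constant term has no zeros and is therefore constant.

Suppose that at $\lambda=-y^2$ the polynomial $D_1$ has $N_1$ roots inside the unit disc and $N_1'$ outside. Their product is $e^{(N_1'-N_1)y}(1+o(1))$. Hence $N_1=N_1'$, and the constant term is 1. Conditions (A2) and (A3) are inherited from $D_V$.

For $\tau\in\mathbb T$, the function $\tau^{-N_1}D_1(\tau,\cdot)$ has only real zeros. By Hadamard's theorem it is a constant multiple of a real entire function. It is asymptotic to $(-e^y)^{N_1}$ at $-y^2$, so it is itself real. This is (A1).

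Finally, the function $q_1$ associated with $D_1$ satisfies $0\le q_1\le q$. Lemma 1 gives (A4). The Main Theorem now applies to $D_1$, and likewise to $D_2$. The converse follows from $D_{V_1\oplus V_2}=D_{V_1}D_{V_2}$. ∎
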